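# Dynamic consistency of conditional simple temporal networks in time 2^k · poly · W

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comin and Rizzi decide dynamic consistency of a conditional simple temporal network with $k$ propositions and maximum weight $W$ in time $32^k\,\mathrm{poly}\cdot W$. We give a deterministic algorithm that runs in time $2^k\,\mathrm{poly}\cdot W$ and also outputs a strategy. The base 2 is optimal for algorithms that write out a strategy. A smaller base for the decision problem would beat exhaustive search for satisfiability of general Boolean circuits.

## 1. Previous and new results

Consider a conditional simple temporal network (CSTN) with $n$ events, $m$ constraints, $k\le n$ propositions, and integer weights bounded in absolute value by an integer $W\ge1$. Put $K=k+1$. DC stands for dynamic consistency, and $\varepsilon$-DC for dynamic consistency with reaction time $\varepsilon$.

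### Previous results

The main theorem of Comin and Rizzi [1, Theorem 5] decides DC, and finds a strategy, in time

$$O\big((8^k m^2n+16^k mn^2k+32^k n^3k)\,W\big).\tag{1}$$

For rational $\varepsilon$ with denominator $D$, it decides $\varepsilon$-DC in time $16^k\,\mathrm{poly}(n,m)\,WD$. They also prove that DC equals $\varepsilon$-DC for $\varepsilon=2^{-k}/n$, and that some DC networks need $\varepsilon=2^{-\Omega(k)}$ [1, Theorems 4 and 7].

Later work includes the following.

- The extended version [2] allows multi-head hyperarc constraints and keeps the factor $32^k$.
- Cairo and Rizzi [3] proved that DC is PSPACE-complete.
- Instantaneous reaction is treated in [4] and by the propagation algorithms of [5, 6], which work with up to $4^k$ labels.
- In 2026 OpenAI showed that mean-payoff games are solvable in strongly polynomial time (see [7]). Using a search procedure of Hajiaghayi and Mittal, Comin [7, Corollary 3] obtains $O(e+v^{58.70})$ arithmetic operations for $v$ vertices and $e$ edges. The game built in [1] has $4^k\,\mathrm{poly}(n,m)$ vertices. Composing the two results removes $W$, but at a cost of $2^{117.4k}\,\mathrm{poly}(n,m)$.

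### New results

Running times are for a word RAM with words of $O(k+\log(n+m+W+D))$ bits.

**Theorem 1.** DC can be decided deterministically in time

$$O\big(2^k\,n^3K^4(m+nK)\,W\big).$$

If the network is DC, the algorithm outputs a viable dynamic strategy.

**Theorem 2.** Let $\varepsilon\in(0,1]$ be rational with denominator $D$. Then $\varepsilon$-DC can be decided, and a strategy found, in time $O(2^k\,n(m+nK)\,WD)$. For networks without event labels, this holds for all rational $\varepsilon\in(0,W]$.

Both theorems also hold for the multi-head hypernetworks of [2].

**Theorem 3.**

(a) For every $k\ge 1$ there is a DC network with $2k$ events and $W=2$ in which every viable strategy uses $2^k$ different schedules.

(b) Suppose DC for CSTNs with $W\le3$ is decidable in time $(2-\delta)^k\,\mathrm{poly}(n,m)$ for some $\delta\in(0,1)$. Then satisfiability of Boolean circuits with $r$ inputs and $g$ gates is decidable in time $(2-\delta)^r\,\mathrm{poly}(r,g)$.

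By Williams's theorem [8], the conclusion of (b) implies $\mathrm{NEXP}\not\subseteq\mathrm{P/poly}$. We reduce from general circuits because the Exponential Time Hypothesis has recently been reported false (see [9]).

Theorem 1 remains pseudo-polynomial in $W$. For very large weights, Section 2 halves the exponent of the composition above, giving $2^{58.70k}\,\mathrm{poly}(n,m)$. We do not obtain base 2 and polynomial dependence on $\log W$ simultaneously.

### Method and credit

Theorem 2 is simple. It gives only $4^k$ for DC, because value iteration pays a factor $1/\varepsilon$. The main work is to remove this factor, although the reaction time really can be exponentially small.

We store integer parts of execution times and repair them from the leaves of a decision tree upward. The tree changes during the computation. The key fact is that a repair at a node whose children are already correct changes the schedule of *every* scenario below that node, and this pays for the repair. We use the argument twice: once to raise integer parts, and once to order fractional parts.

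Several ingredients are known:

- comparing scenarios that differ in one proposition [3, 5];
- bounding the horizon and postponing absent events to it [10];
- earliest-first strategies [5] and value iteration [11];
- separating integer parts from the order of fractional parts [1, 12];
- repeatedly removing a set of variables that can all be placed first [13].

The new ingredient is the amortized traversal of Lemma 4, together with its two applications.

## 2. Definitions and a sparse system

Let $V$ be the set of events. We identify each proposition with its observation event, so the propositions form a set $P\subseteq V$. A *scenario* is an element $s\in\Sigma=\{0,1\}^P$, and $s^p$ is $s$ with $p$ flipped. A *cell* is a pair $(u,s)\in V\times\Sigma$.

Events and constraints carry labels, which are conjunctions of literals. An event is *present* in $s$, and a constraint *applies* in $s$, if $s$ satisfies its label. A constraint has the form

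$$x(u)\ge\min_j\big(x(v_j)-w_j\big),$$

and $m$ is the total number of terms in all constraints. In a CSTN each constraint has one term.

We use two of the well-definedness assumptions of [1].

- **WD1.** If a constraint applies in $s$, its events are present in $s$.
- **WD2.** If $p$ occurs in the label of $u$ and $u$ is present, then $p$ is present and a constraint forces $p$ to precede $u$ by a positive gap. Since weights are integers, the gap is at least 1.

A *strategy* assigns a real time $x(u,s)$ to each present cell. It is *viable* if it satisfies all applicable constraints.

Write $t\prec t'$ for $t<t'$ when discussing DC, and for $t+\varepsilon\le t'$ when discussing $\varepsilon$-DC. For $u$ present in both $s$ and $s'$, consider the condition

> no $p$ that is present in $s$ and has $s(p)\ne s'(p)$ satisfies $x(p,s)\prec x(u,s)$.

The strategy is *dynamic* if this condition always implies $x(u,s)=x(u,s')$. It is *$\varepsilon$-dynamic* if the $\varepsilon$-version always implies $x(u,s)\ge x(u,s')$. The network is DC, or $\varepsilon$-DC, if it has a viable strategy of the corresponding kind. These are the definitions of [1].

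### The system

A *cube* $C\subseteq\Sigma$ is obtained by fixing some propositions. The others are *free* in $C$. An *array on $C$* is a function $V\times C\to\mathbb R$, so it also gives times to absent events.

The system $S(C)$ has two kinds of clauses.

- **Constraint clauses.** For each $s\in C$ and each constraint that applies in $s$:
$$\bigvee_j\; x(u,s)\ge x(v_j,s)-w_j.$$
- **Flip clauses.** For each $u\in V$, each $s\in C$ and each $p$ free in $C$:
$$x(u,s)\ge x(u,s^p)\quad\text{or}\quad x(u,s)>x(p,s).$$

In both cases $(u,s)$ is the *tail* of the clause. The system $S_\varepsilon(C)$ is the same, except that the last inequality becomes $x(u,s)\ge x(p,s)+\varepsilon$. Both systems have size $O(|C|(m+nK))$.

**Lemma 1.** Let $x$ satisfy the flip clauses of $S(C)$ or of $S_\varepsilon(C)$, with $\prec$ interpreted accordingly. Let $s,s'\in C$ and $t\in\mathbb R$. Suppose no $p$ with $s(p)\ne s'(p)$ has $x(p,s)\prec t$. Then the two schedules *agree up to $t$*: we have $x(u,s)=x(u,s')$ whenever either value is at most $t$.

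*Proof.* First let $s'=s^p$. The flip clauses for $p$ with tails $(p,s)$ and $(p,s^p)$ give

$$x(p,s)=x(p,s^p).\tag{2}$$

So the hypothesis is symmetric in $s$ and $s'$. If $x(u,s)\le t$, the second alternative of the flip clause fails, and therefore $x(u,s')\le x(u,s)\le t$. Exchanging $s$ and $s'$ gives equality.

In general, flip the differing propositions one at a time. The hypothesis persists, because it concerns only times at most $t$. ∎

Put $H=nW$. Let $c_0$ be the array on $\Sigma$ that is $0$ on present cells and $H$ on absent cells.

**Lemma 2.**

(a) If the network is DC, then $S(\Sigma)$ has a solution that lies in $[0,H-W]$ on present cells and equals $H$ on absent cells.

(b) If a solution of $S(\Sigma)$ is less than $H$ on present cells and at least $H$ on absent cells, then its restriction to present cells is viable and dynamic.

Both statements also hold for $\varepsilon$-DC and $S_\varepsilon(\Sigma)$, with $\varepsilon$ as in Theorem 2.

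*Proof.* (a) Take a viable strategy $x$ of the required kind. Give all absent cells one common time, larger than every other time.

We check the flip clause for $u,s,p$. If $u$ is absent in $s$, the first alternative holds. Suppose $u$ is present and $x(p,s)\prec x(u,s)$ fails. By WD2, $p$ does not occur in the label of $u$. So $u$ is present in $s^p$, and the dynamic property gives the first alternative.

Now compress each schedule. Move its first present event to time 0, and replace each gap $d$ between consecutive present events by $\min(d,W)$. Move absent events to $H$. Call the result $x'$. Present cells now lie in $[0,(n-1)W]$.

A difference $d\ge0$ between two present events becomes a number in $[\min(d,W),d]$. Hence all satisfied constraint inequalities are preserved, and so is the relation $\prec$ between present events.

It remains to check the flip clause for $u,s,p$ in $x'$.

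- If $u$ is absent, the first alternative holds.
- If $u$ is present and $x(p,s)\prec x(u,s)$, then $p$ is present and this relation is preserved.
- Otherwise Lemma 1 shows that the old schedules of $s$ and $s^p$ agree up to $x(u,s)$. Hence $x'(u,s)=x'(u,s^p)$.

(b) Viability is immediate. No absent observation precedes a present event. So Lemma 1 with $t=x(u,s)$ gives the dynamic property. ∎

**Proof of Theorem 2.** Each clause of $S_\varepsilon(\Sigma)$ says that its tail is at least a minimum of shifted variables. Start from $x=c_0$. While some clause is violated, raise its tail to that minimum. Reject if a present cell exceeds $H-W$ or an absent cell exceeds $H$.

By induction, $x$ is bounded above by every solution that is at least $c_0$. So Lemma 2 shows that both rejection and acceptance are correct.

All values are multiples of $1/D$, so each cell is raised $O(HD)$ times. Keep, for each clause, the number of its satisfied alternatives. Raising a cell then takes time proportional to the number of alternatives containing it. The total is $O(2^k(m+nK)HD)$, which also covers evaluating all labels. ∎

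**Two consequences.** Take $\varepsilon=2^{-k}/n$, so that DC equals $\varepsilon$-DC by [1, Theorem 4].

First, Theorem 2 decides DC in time $O(4^kn^2(m+nK)W)$. For $k\ge1$ this is never worse than (1), including the polynomial factors.

Second, add a reference event to $S_\varepsilon(\Sigma)$ to express the bounds of Lemma 2(a), and scale the weights to integers. The result is a multi-head hyper temporal network with $O(2^k(m+nK))$ nodes and hyperarcs, and it is consistent exactly when the input is DC. Its consistency reduces to a mean-payoff game with one vertex per node and per hyperarc [14]. By [7], DC is therefore decidable with $2^{58.70k}\,\mathrm{poly}(n,m)$ arithmetic operations.

## 3. The decision tree of an integer array

Fix a cube $R$ and put $\eta=1/K$. Let $c$ be a nonnegative integer array on $R$. We define a tree $T(c)$ of subcubes of $R$, and an array $\hat c$ on $R$. Informally, $\hat c$ is the earliest strategy with reaction time $\eta$ that respects the lower bounds $c$. It ignores the constraints of the network.

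Each node $C$ has a start time $\alpha_C$. The root is $R$, with $\alpha_R=0$. At a node $C$, define

$$M_C(u)=\max_{s\in C}c(u,s),\qquad r_C(u)=\max(\alpha_C,M_C(u)),\qquad \theta_C=\min_{p\text{ free in }C}r_C(p).$$

If $C$ is a single scenario, it is a leaf and $\theta_C=\infty$.

An event is *pending* at $C$ if it was not scheduled at a proper ancestor of $C$. Each pending $u$ with $r_C(u)\le\theta_C$ is *scheduled at $C$*: we set $\hat c(u,s)=r_C(u)$ for all $s\in C$. These events and their times form the *record* of $C$.

A non-leaf $C$ is *split* on all free $p$ with $r_C(p)=\theta_C$. It has one child for each assignment to these propositions, and each child has start time $\theta_C+\eta$.

The following facts are immediate from the construction.

- The depth is at most $k$. All values of $\hat c$ are multiples of $\eta$, and $c\le\hat c<1+\max c$.
- Every proposition free in $C$ is pending at $C$.
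- For $s\in C$, the events scheduled at $C$ or above it are exactly those with $\hat c(u,s)\le\theta_C$.
- For every $s\in C$, we have $\theta_C=\min_{p\text{ free in }C}\hat c(p,s)$.

Call an integer array *coherent on $R$* if it equals $\lfloor y\rfloor$ for some $y$ satisfying the flip clauses of $S(R)$. Coherence passes to subcubes.

**Lemma 3.**

(a) $\hat c$ is the least array $y\ge c$ that satisfies the flip clauses of $S_\eta(R)$. In particular, $c\le c'$ implies $\hat c\le\hat c'$, and $\lfloor\hat c\rfloor$ is coherent.

(b) If $y\ge c$ satisfies the flip clauses of $S(R)$, then $\lfloor\hat c\rfloor\le\lfloor y\rfloor$. In particular, $\lfloor\hat c\rfloor=c$ when $c$ is coherent.

(c) If $c$ is coherent, $p$ is free in $R$, and $c(u,s)\le c(p,s)$, then $c(u,s^p)\ge c(u,s)$.

*Proof.* (a) The scenarios $s$ and $s^p$ separate at a node $C$ that is split on $p$. Events scheduled at $C$ or above have equal times in both scenarios. Every other event has time at least $\theta_C+\eta=\hat c(p,s)+\eta$. So $\hat c$ satisfies the flip clauses.

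Let $y\ge c$ satisfy them too. We prove by induction down the tree that $y(u,s)\ge\alpha_C$ whenever $s\in C$ and $u$ is pending at $C$. This holds at the root.

Assume it holds at $C$. Let $\theta'$ be the minimum of $y(p,s)$ over $s\in C$ and $p$ free in $C$, with $\theta'=\infty$ at a leaf. Suppose $u$ is pending and $y(u,s)<\theta'+\eta$ for some $s\in C$. By Lemma 1, $y(u,\cdot)$ is constant on $C$, so its value is at least $r_C(u)$.

Applying this to a proposition attaining $\theta'$ gives $\theta'\ge\theta_C$. Therefore, for all pending $u$ and all $s\in C$,

$$y(u,s)\ge\min\big(r_C(u),\,\theta_C+\eta\big).$$

If $u$ is scheduled at $C$, the right side is $\hat c(u,s)$. Otherwise it is $\theta_C+\eta$, because $r_C(u)>\theta_C$ and both are multiples of $\eta$. This completes the induction and proves $y\ge\hat c$.

(b) Define

$$y'(u,s)=\lfloor y(u,s)\rfloor+\eta\cdot\#\{p\text{ free in }R:\ \lfloor y(u,s)\rfloor\le y(p,s)<y(u,s)\}.$$

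The count is at most $k$, so $\lfloor y'\rfloor=\lfloor y\rfloor\ge c$.

Let $p$ be free. If $y(p,s)<y(u,s)$, then $y'(p,s)+\eta\le y'(u,s)$. Otherwise the schedules of $s$ and $s^p$ agree up to $y(u,s)$, so $y'(u,s)=y'(u,s^p)$. Thus $y'$ satisfies the flip clauses of $S_\eta(R)$, and (a) gives $\hat c\le y'$.

(c) Write $c=\lfloor y\rfloor$ as in the definition of coherence. By (2) and the flip clause with tail $(u,s^p)$, we have $y(u,s^p)\ge\min(y(u,s),y(p,s))$. Now take floors. ∎

## 4. An amortized traversal

Let $C$ be a node of $T(c)$. An update from $c$ to another nonnegative integer array $c'$ is *visible at $C$* if $c'=c$ outside $V\times C$, and some cell $i\in V\times C$ satisfies

$$\hat c_i\ne\hat c'_i\qquad\text{and}\qquad\min(\hat c_i,\hat c'_i)\le\theta_C.$$

**Lemma 4.** Let "$C$ is good" be a property that depends only on $C$ and on the restrictions of $c$ and $\hat c$ to $V\times C$. Let Fix be a procedure that can be called at any node $C$ of the current tree whose children are all good. Suppose that, in time $O(|C|\tau)$ with $\tau\ge n$, it does one of three things:

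- correctly confirms that $C$ is good;
- makes an update visible at $C$;
- aborts the computation.

Suppose also that either all updates increase $c$ or all updates decrease $c$, and that each entry of $\hat c$ stays in an interval of length $\Lambda\ge1$.

Then in time $O(|R|\,n\Lambda K^2\tau)$ we can reach either an abort or a state in which the root is confirmed good.

*Proof.* Build $T(c)$ and call Fix on its nodes in postorder. After an update from $c$ to $c'$ at $C$, recompute the records along the path from the root to $C$. Stop at the first node $E$ whose record changes. Rebuild the subtree rooted at $E$, and resume the postorder at the first leaf of the new subtree.

*The node $E$ exists.* Otherwise $C$ is a node of $T(c')$ with the same $\theta_C$. Each cell of $V\times C$ then either keeps its time, or has time greater than $\theta_C$ both before and after the update. This contradicts visibility.

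*Nothing changes outside $E$.* The records above $E$ are unchanged. Every other subtree hanging from that part of the path is disjoint from $E\supseteq C$. It has the same start time, pending events and values of $c$ as before, so it is unchanged. Every confirmed node outside the subtree of $E$ lies in such a subtree, and hence remains good. So Fix is called only at nodes whose children are good.

*Every schedule inside $E$ changes.* The cube $E$ is a node of both trees, with the same pending events. Its record can be read from the schedule of any one scenario $s\in E$: find the earliest time of a proposition free in $E$, and list the pending events no later than that time. The two records differ, so

$$\hat c(\cdot,s)\ne\hat c'(\cdot,s)\qquad\text{for every }s\in E.$$

*Counting.* Count the initial build as a build with $E=R$. By Lemma 3(a), the entries of $\hat c$ move monotonically. They are multiples of $1/K$, so each changes at most $\Lambda K$ times. Hence

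$$\sum_{\text{builds}}|E|\le|R|\,(1+n\Lambda K).\tag{3}$$

The cubes created by one build, including $E$ itself, have total cardinality at most $K|E|$. Each created node receives at most one call of Fix, because after the call it is either passed in the postorder or rebuilt. So the calls charged to this build take time $O(K|E|\tau)$.

*Maintaining the tree.* Store each multiway split as successive binary splits. This gives a binary tree of depth at most $k$. Store the vector $M$ at each of its nodes.

After an update at $C$, recompute $M_C$ in time $O(n|C|)$. Updating the vectors above $C$ and finding $E$ takes time $O(nK)$. Rebuilding takes time $O(nK|E|)$, with one scan of the cells per level. All of this is $O(K|E|\tau)$.

Combining these costs with (3) proves the lemma. ∎

## 5. Testing a choice of integer parts

Fix a cube $R$ and a nonnegative coherent array $a$ on $R$. We determine whether $a$ is the integer part of a solution of $S(R)$. If it is not, we find entries that must be raised.

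Let $N=n|R|$. Each alternative of a clause with tail $i$ is either *weak*, of the form $x_i\ge x_j-w$, or *strict*, of the form $x_i>x_j$. For a strict alternative put $w=0$.

Write $\{t\}=t-\lfloor t\rfloor$. When $\lfloor x\rfloor=a$, an alternative holds exactly when

$$(a_i,\{x_i\})\ \ge_{\rm lex}\ (a_j-w,\{x_j\}),$$

where the comparison must be strict for a strict alternative.

A *ranking* is a map $\rho:V\times R\to\{0,\dots,N-1,\infty\}$ with the following property. Every clause of $S(R)$ whose tail $i$ has finite rank has an alternative with

$$(a_i,\rho_i)\ \ge_{\rm lex}\ (a_j-w,\rho_j),$$

again strictly for a strict alternative. The *support* $G$ of $\rho$ is the set of cells of finite rank.

**Lemma 5.** Let $\rho$ be a ranking with support $G$, and let $z$ be any array with $\lfloor z\rfloor=a$. Put

$$x_i=\begin{cases}a_i+\rho_i/(2N),& i\in G,\\[2pt] a_i+(1+\{z_i\})/2,& i\notin G.\end{cases}$$

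Then $\lfloor x\rfloor=a$, and:

(a) $x$ satisfies every clause whose tail is in $G$;

(b) $x$ satisfies every clause that $z$ satisfies;

(c) $x_i>x_j$ whenever $i\notin G$, $j\in G$ and $a_i\ge a_j$.

*Proof.* On $G$, the fractional parts lie in $[0,\frac12)$ and are ordered as the ranks are. Off $G$, they lie in $[\frac12,1)$ and are ordered as those of $z$ are. This gives (a) and (c).

For (b), we may assume by (a) that the tail $i$ is outside $G$. Take an alternative satisfied by $z$. If $a_i>a_j-w$, it holds in $x$. Otherwise $a_i=a_j-w$. If $j\in G$, then $\{x_j\}<\{x_i\}$. If $j\notin G$, the comparison of fractional parts is the same as in $z$. ∎

In particular, a ranking with full support gives the solution $a+\rho/(2N)$ of $S(R)$.

**Proposition 6.** In time $O(|R|\,nK^2(m+nK))$ we can compute a ranking whose support $G$ has the following property:

$$\text{every solution }x\ge a\text{ of }S(R)\text{ has }x_i\ge a_i+1\text{ for all }i\notin G.\tag{4}$$

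*Proof.* Start with $\rho\equiv\infty$, and enlarge the support in steps. Encode the current support by the array

$$c_i=2a_i\quad(i\in G),\qquad c_i=2a_i+1\quad(i\notin G).$$

**Step 1: $c$ is always coherent.** Apply Lemma 5 with an array $z$ that witnesses the coherence of $a$. The resulting $x$ satisfies all flip clauses of $S(R)$. So does $2x$, and $\lfloor2x\rfloor=c$.

**Step 2: admissible sets.** Call a set $X$ of cells outside $G$ *admissible* if each $(u,s)\in X$ satisfies both of the following.

- **(X1)** Each constraint clause with tail $(u,s)$ has a term $(v,w)$ such that either $c(v,s)-2w<c(u,s)$, or $c(v,s)-2w=c(u,s)$ and $(v,s)\in X$.
- **(X2)** For each $p$ free in $R$, either $c(p,s)<c(u,s)$, or $c(u,s^p)=c(u,s)$ and $(u,s^p)\in X$.

For $i\notin G$, the definition of $c$ gives

$$c_j-2w<c_i\iff a_j-w<a_i\ \text{ or }\ (a_j-w=a_i\text{ and }j\in G),\tag{5}$$

$$c_j-2w=c_i\iff a_j-w=a_i\text{ and }j\notin G.\tag{6}$$

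Suppose $X$ is nonempty and admissible. Give all its cells the next unused finite rank. By (5) and (6), the clauses with tails in $X$ meet the ranking condition. Clauses with tails in the old support still meet it. So we obtain a ranking with support $G\cup X$, encoded by $c'=c-\mathbf 1_X$. There are at most $N$ such steps, so the available ranks suffice.

Whether a set $X\subseteq V\times C$ is admissible depends only on the restriction of $c$ to $V\times C$. Unions of admissible sets are admissible.

To find the largest admissible subset of $V\times C$, start with $(V\times C)\setminus G$ and repeatedly delete a cell that violates (X1) or (X2). With one counter per clause, this takes time $O(|C|(m+nK))$.

**Step 3: the traversal.** Call $C$ good if $V\times C$ contains no nonempty admissible set. The procedure Fix$(C)$ computes the largest admissible $X\subseteq V\times C$. It confirms $C$ if $X$ is empty, and otherwise adds $X$ to the support.

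We show that this update is visible when all children of $C$ are good. First we find a cell $i\in X$ with $c_i\le\theta_C$. At a leaf, any cell of $X$ will do.

Otherwise, choose a child $C'$ such that $X'=X\cap(V\times C')$ is nonempty. Since $C'$ is good, $X'$ is not admissible. Condition (X1) involves only one scenario, so $X'$ violates (X2). Hence there are a cell $i=(u,s)\in X'$ and a proposition $p$ with

$$c(u,s)\le c(p,s),\qquad s^p\in C\setminus C'.$$

So $C$ is split on $p$, and $c_i\le c(p,s)\le\hat c(p,s)=\theta_C$.

By Step 1, $c'$ is coherent. Lemma 3(b) now gives

$$\hat c'_i<c'_i+1=c_i\le\min(\hat c_i,\theta_C).$$

Thus the update is visible.

All updates decrease $c$, and coherence keeps $\hat c_i$ in $[2a_i,2a_i+2)$. So Lemma 4 applies with $\Lambda=2$ and $\tau=m+nK$. Within the stated time, we reach a ranking for which no nonempty admissible set exists.

**Step 4: property (4).** Suppose $x\ge a$ is a solution and the set

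$$B=\{i\notin G:\ x_i<a_i+1\}$$

is nonempty. Let $X$ consist of the cells of $B$ that minimize $x_i-a_i$. We show that $X$ is admissible, which is a contradiction.

Take $i\in X$ and an alternative with tail $i$ that $x$ satisfies. Then

$$a_j-w\le x_j-w\le x_i<a_i+1,$$

so $a_j-w\le a_i$. Thus the condition in (5) or the condition in (6) holds.

In case (6), we have $j\notin G$ and $x_j-a_j\le x_i-a_i$. So $j\in B$, and minimality forces $j\in X$ and $x_j-w=x_i$. In particular, the alternative is weak. This proves (X1).

For (X2), write $i=(u,s)$ and suppose $c(p,s)\ge c(u,s)$. By the preceding paragraph, $x$ cannot satisfy the strict alternative of the flip clause. So it satisfies the weak one. Lemma 3(c) gives $c(u,s^p)\ge c(u,s)$, which excludes case (5). Hence $c(u,s^p)=c(u,s)$ and $(u,s^p)\in X$. ∎

## 6. Proof of Theorem 1

We apply Lemma 4 again, now with $R=\Sigma$. The array $c$ starts as $c_0$ and holds lower bounds on execution times. Write $a=\lfloor\hat c\rfloor$, which is coherent by Lemma 3(a). Each call to Proposition 6 uses its own separate tree and arrays.

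Call $C$ good if $S(C)$ has a solution whose integer part is the restriction of $a$ to $V\times C$.

**Procedure Fix$(C)$.**

1. Apply Proposition 6 to $C$ and the restriction of $a$. Let $G$ be the support of the resulting ranking.
2. If $G=V\times C$, confirm $C$. This is correct by Lemma 5.
3. Otherwise set $c'_i=a_i+1$ for every $i\in(V\times C)\setminus G$, and leave the other entries unchanged. If one of the new values exceeds $H$, abort and answer NO instead.

When the root is confirmed, its ranking gives a solution $x$ of $S(\Sigma)$ with $\lfloor x\rfloor=a$. If $x<H$ on all present cells, output its restriction to those cells. Otherwise answer NO.

**Updates are visible.** Suppose all children of $C$ are good and $G\ne V\times C$. We claim that some cell $i\in(V\times C)\setminus G$ has $\hat c_i\le\theta_C$. This is clear at a leaf.

At any other node, suppose to the contrary that $G$ contains every cell of $V\times C$ with $\hat c_i\le\theta_C$. Join solutions for the children into one array $z$ on $C$ with $\lfloor z\rfloor=a$. This array satisfies all clauses of $S(C)$, except possibly the flip clauses for propositions on which $C$ is split. Form $x$ from $z$ and the ranking as in Lemma 5.

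Consider one of the exceptional clauses, with tail $(u,s)$ and proposition $p$. If $(u,s)\in G$, then $x$ satisfies it by Lemma 5(a). Otherwise

$$\hat c(u,s)>\theta_C=\hat c(p,s).$$

Then $(p,s)\in G$ and $a(u,s)\ge a(p,s)$, so Lemma 5(c) gives $x(u,s)>x(p,s)$.

All other clauses hold by Lemma 5(b). So $x$ solves $S(C)$ and $\lfloor x\rfloor=a$. Since $G\neq V\times C$, this contradicts (4), and the claim follows.

For the cell $i$ of the claim,

$$\hat c_i<a_i+1=c'_i\le\hat c'_i.$$

Hence the update is visible at $C$.

**Correctness.** We maintain the invariant that $c\le y$ for every solution $y\ge c_0$ of $S(\Sigma)$. It holds initially. Whenever it holds, Lemma 3(b) gives $a\le\lfloor y\rfloor$. The restriction of $y$ to $C$ solves $S(C)$, so (4) shows that each value proposed in step 3 is at most $y_i$. The invariant is therefore preserved.

Suppose the network is DC, and let $y$ be the solution from Lemma 2(a). Since $y\le H$, the algorithm never aborts. At the end, $a\le H-W\le H-1$ on present cells, so the algorithm outputs a strategy.

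Conversely, any output comes from a solution $x\ge a\ge c_0$ that is less than $H$ on present cells. By Lemma 2(b), the output is viable and dynamic.

**Running time.** All updates increase $c$. Since $c\le H$, we always have $0\le\hat c<H+1$. So Lemma 4 applies with

$$\Lambda=nW+1,\qquad\tau=nK^2(m+nK).$$

The total time is

$$O(2^k\,n\Lambda K^2\tau)=O\big(2^k\,n^3K^4(m+nK)\,W\big).$$

This includes the time to evaluate all labels in all scenarios. ∎

## 7. Proof of Theorem 3

**(a)** For each proposition $p$, add an event $u_p$. Require $u_p$ to occur exactly 1 time unit after the observation of $p$ when $p$ is true, and exactly 2 units after it when $p$ is false. Making all observations at time 0 gives a viable dynamic strategy. In any viable strategy, the schedule determines the scenario.

**(b)** With a linear increase in size, we may assume that the circuit has gates $1,\dots,g$, where each gate is an input literal, or the OR or AND of two earlier gates. Gate $g$ is the output.

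The network has the following propositions:

- the $r$ inputs;
- $\lceil\log_2g\rceil$ *selectors*;
- one further proposition $q$, whose observation event we write as $Q$.

Let $\langle i\rangle$ be the label saying that the selectors spell $i-1$ in binary. The other events are $Z,U,X_1,\dots,X_g$. No event has a label. The constraints are as follows.

1. $X_i\le Z+3$ for all $i$, and $X_g\le Z+2$.
2. $Q$ and all selector observations occur at time at least $Z+3$.
3. If gate $i$ is a literal, then $X_i\ge Z+3$, labelled by that literal.
4. If gate $i$ is the OR of gates $j$ and $l$, then $X_i\ge X_j$ and $X_i\ge X_l$.
5. If gate $i$ is the AND of gates $j$ and $l$, then:
   - $Q\ge X_j+3$, with label $\langle i\rangle$;
   - $U\le X_i+3$, with label $\langle i\rangle\wedge q$;
   - $U\ge X_l+3$, with label $\langle i\rangle\wedge\neg q$.

We show that the network is DC exactly when the circuit is unsatisfiable.

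*Suppose there is a viable dynamic strategy.* By constraints 1 and 2, neither $Q$ nor any selector observation occurs strictly before $Z$ or any $X_i$. So the times of $Z$ and the $X_i$ depend only on the circuit input.

Fix an input. We prove by induction that each true gate $i$ has $X_i=Z+3$. This is immediate for literals and OR gates.

Let $i$ be a true AND gate, so that $X_j=X_l=Z+3$. Suppose $X_i<Z+3$. In the scenario with this input that satisfies $\langle i\rangle\wedge q$,

$$U\le X_i+3<Z+6\le Q.$$

So $U$ has the same time when $q$ is flipped. But in that scenario $U\ge X_l+3=Z+6$, a contradiction.

Since $X_g\le Z+2$, the output gate is false on every input.

*Suppose the circuit is unsatisfiable.* Schedule $Z$ and the input observations at time 0, and the selector observations at time 3. Put $X_i=3$ if gate $i$ is true, and $X_i=1+i/g$ if it is false.

If the selectors do not name an AND gate, put $Q=U=4$. If they name an AND gate $i$ with inputs $j$ and $l$, put $Q=X_j+3$ and schedule $U$ as follows.

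- If $X_i\ge X_l$, put $U=X_i+3$, regardless of $q$.
- Otherwise gate $i$ is false and gate $l$ is true. So gate $j$ is false, and $X_j<X_i<X_l$. Put $U=X_i+3$ if $q$ is true, and $U=X_l+3$ if $q$ is false. Both times are strictly after $Q$.

All constraints hold, and each time depends only on strictly earlier observations. So the network is DC.

The network has polynomial size, $W=3$, and $k=r+\lceil\log_2g\rceil+1$. Therefore $(2-\delta)^k\le4g\,(2-\delta)^r$, which proves (b). ∎
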